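\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the nonlocal Evans--Krylov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mp}{\mathrm{M}^+}
\newcommand{\Mm}{\mathrm{M}^-}
\newcommand{\LI}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the interior $C^{\sigma+\alpha}$ estimate of Caffarelli and Silvestre for integro-differential Bellman equations of order $\sigma$, with constants that stay bounded as $\sigma\to2$. It rests on one approximate mean value inequality for subsolutions, which follows in a few lines from the weak Harnack inequality. The argument applies directly to viscosity solutions. It needs no regularized equation, local maximum principle, Liouville theorem or blow-up.
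\end{abstract}

\section{Introduction}

Solutions of a concave, uniformly elliptic equation $F(D^2u)=0$ have H\"older continuous second derivatives in the interior. This is the theorem of Evans \cite{E} and Krylov \cite{K}. Caffarelli and Silvestre \cite{CS3} extended it to the Bellman equations of pure jump processes, with estimates that survive in the second order limit. The purpose of this note is to give a simpler proof of their result.

For $\sigma\in(0,2)$ and an even kernel $k$, we write
\begin{gather*}
\mu(y)=\frac{2-\sigma}{|y|^{n+\sigma}},\qquad \delta u(x,y)=u(x+y)+u(x-y)-2u(x),\\
L_ku(x)=\int_{\R^n}\delta u(x,y)\,k(y)\dd y .
\end{gather*}
Thus $L_\mu$ is a multiple of the fractional Laplacian. An operator $L_K$ is in the class $\LI_2$ if $K$ is even, $C^2$ away from the origin, and
\begin{equation}\label{e:class}
\lambda\mu\le K\le\Lambda\mu,\qquad |D^2K(y)|\le\Lambda'|y|^{-n-\sigma-2}.
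\end{equation}
Given any family of such operators $L_a=L_{K_a}$, the equation is
\begin{equation}\label{e:main}
Iu:=\inf_a L_au=0 .
\end{equation}
Solutions are viscosity solutions in the sense of \cite[Definition 2.2]{CS1}. They are continuous where the equation holds, and only bounded and measurable elsewhere.

\begin{thm}[Caffarelli and Silvestre]\label{t:main}
Let $0<\sigma_0\le\sigma<2$ and $L_a\in\LI_2$ for all $a$. Every bounded function $u$ on $\R^n$ that solves $Iu=0$ in $B_1$ belongs to $C^{\sigma+\alpha}(B_{1/2})$, and
\[
\norm{u}_{C^{\sigma+\alpha}(B_{1/2})}\le C\norm{u}_{L^\infty(\R^n)} .
\]
The exponent $\alpha>0$ depends only on $n,\lambda,\Lambda,\sigma_0$, and $C$ depends only on these and on $\Lambda'$.
\end{thm}

The proof in \cite{CS3} first regularizes the equation, using the perturbation theory of \cite{CS2}. It then bounds the functions $L_ku$ in two stages, by means of a local maximum principle and a linear $L^2$ theory. A contradiction argument, which uses both halves of the Harnack inequality, finally reduces their oscillation (see also \cite{CS4}). Serra \cite{S} carried out this last argument for entire solutions, where no truncation is needed. He deduced an a priori estimate from the resulting Liouville theorem by blow-up, and reached viscosity solutions by regularization. The route through a Liouville theorem is also taken in the book \cite{FR} and in the recent paper \cite{CRT}. It covers rough kernels and dependence on $x$, which we do not treat.

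Our proof comes from three facts.
\begin{enumerate}
\item By concavity, $L_ku$ and $L_{\mu-k}u$ are both subsolutions when $0\le k\le\mu$. Their sum is $L_\mu u$.
\item Up to a small fraction of its oscillation, the supremum of a subsolution in a small ball is at most its average against a smooth density $\nu$. This density is \emph{the same for all subsolutions}, so the inequalities can be added.
\item The equation says that $L_\mu u$ is $1-\lambda/\Lambda$ times a supremum of functions $L_ku$.
\end{enumerate}
By the first two facts, $L_ku$ oscillates in a small ball hardly more than $L_\mu u$ does in the unit ball. By the third, $L_\mu u$ oscillates less than the worst $L_ku$, by a fixed factor. This is the H\"older estimate. The bound for $L_ku$ also follows from the second fact, by moving $L_k$ onto $\nu$. Regularization is replaced by an elementary proof that $u$ is semiconcave. The only regularity estimate that we take from the nonlocal theory is the weak Harnack inequality of \cite{CS1}, on which the proofs above also rely.

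Several ingredients are borrowed. The first fact, the use of complementary kernels, and the cutoff computation in Lemma \ref{l:sub} come from \cite{CS3}. Semiconcavity was proved by Ros-Oton, Torres-Latorre and Weidner \cite{RTW} with a nonlocal Bernstein technique. We need only a qualitative version, which we prove by tripling the variables as Ishii and Lions \cite{IL} do for second order equations. The principle behind the second fact, that a bounded subsolution concentrates near its supremum at some scale, is classical; it appears in \cite{L}, and Caffarelli and Yuan \cite{CY} use it for $C^{2,\alpha}$ estimates. Comparing an equation with the Laplacian, as in the third fact, goes back to Cordes \cite{C}. What we add is the linear form of the concentration principle, and the observation that it gives both the bound and the H\"older estimate.

\section{Known results and the linear estimate}

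A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\Lambda',\sigma_0$. The letters $C$ and $c$ denote positive universal constants. Enlarging $\Lambda$, we assume $\Lambda\ge\max(1,2\lambda)$. We fix a radial function $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$, and put $\eta_s=\eta(\cdot/s)$. The operators $\Mp$ and $\Mm$ are the supremum and the infimum of $L_K$ over all even measurable $K$ with $\lambda\mu\le K\le\Lambda\mu$. For a solution $u$ we set
\[
E(x)=\int_{\R^n}|\delta u(x,y)|\,\mu(y)\dd y .
\]
The function $u(x_0+s\,\cdot)$ solves \eqref{e:main} with the kernels $s^{n+\sigma}K_a(s\,\cdot)$, which again satisfy \eqref{e:class}. This change of variables multiplies $E$ and $L_\mu u$ by $s^\sigma$.

We quote two results from \cite{CS1}. Neither involves concavity. The first is a consequence of the definition of viscosity solution and monotone convergence.

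\begin{lemma}[{\cite[Lemma 3.3]{CS1}}]\label{l:touch}
Let $u$ be a bounded solution of \eqref{e:main} near $x$. If a $C^2$ function touches $u$ from above (resp.\ below) at $x$, then $E(x)<\infty$ and $Iu(x)\ge0$ (resp.\ $Iu(x)\le0$) in the pointwise sense.
\end{lemma}

\begin{thm}[Weak Harnack inequality, {\cite[Theorem 10.4]{CS1}}]\label{t:wh}
Let $v\ge0$ be bounded and continuous in $\R^n$, with $\Mm v\le C_0$ in $B_{2s}(x_0)$ in the viscosity sense. Then, for all $t>0$,
\[
|\{v>t\}\cap B_s(x_0)|\le Cs^n\big(v(x_0)+C_0s^\sigma\big)^\beta t^{-\beta},
\]
where $C$ and $\beta>0$ depend only on $n,\lambda,\Lambda,\sigma_0$.
\end{thm}

The left side is at most $|B_s|$, so we may assume $\beta<1$. We also use Alexandrov's theorem: a concave function has a second order Taylor expansion at almost every point \cite[Section 6.4]{EG}.

For $\psi\in W^{2,1}(\R^n)$ and $p,q\in\R^n$, Taylor's formula gives
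\begin{equation}\label{e:taylor}
\norm{\psi(\cdot+p)+\psi(\cdot+q)-2\psi}_{L^1}\le\big(|p+q|+|p|^2+|q|^2\big)\norm{\psi}_{W^{2,1}} .
\end{equation}
Since $\int\min(1,|y|^2)\mu(y)\dd y\le C$, it follows that
\begin{equation}\label{e:L1}
\norm{L_k\psi}_{L^1}\le C\norm{\psi}_{W^{2,1}}\qquad\text{if }0\le k\le\Lambda\mu .
\end{equation}
We will apply these inequalities to tails of kernels. By interpolation, \eqref{e:class} implies $|\nabla K_a(y)|\le C|y|^{-n-\sigma-1}$, and hence
\begin{equation}\label{e:tail}
\norm{(1-\eta_s)K_a}_{W^{2,1}}\le Cs^{-\sigma-2}\qquad\text{for }0<s\le1 .
\end{equation}

The last tool is a weak form of the classical Schauder estimate for the fractional Laplacian. We recall the standard proof to show that the constant is uniform in $\sigma$.

\begin{lemma}\label{l:linear}
Let $0<\alpha<1/2$ and $|u|\le1$ in $\R^n$. Suppose that the distribution $L_\mu u$ satisfies $\norm{L_\mu u}_{C^{2\alpha}(B_{3/4})}\le1$. Then $\norm{u}_{C^{\sigma+\alpha}(B_{1/2})}\le C(n,\sigma_0,\alpha)$.
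\end{lemma}

\begin{proof}
The symbol of $L_\mu$ is $-c_\sigma|\xi|^\sigma$, where $c_\sigma=\int2(1-\cos y_1)\mu(y)\dd y\in[c,C]$. Define $\phi$ and $\zeta$ by
\[
\hat\phi=\eta,\qquad \hat\zeta(\xi)=\frac{\eta(2\xi)-\eta(\xi)}{c_\sigma|\xi|^\sigma}.
\]
Then $\int\zeta=0$, and the Schwartz seminorms of $\zeta$ are bounded uniformly in $\sigma$. With $\zeta_j=2^{jn}\zeta(2^j\cdot)$ and $u_j=2^{-j\sigma}u*L_\mu\zeta_j$, we have $u=\phi*u+\sum_{j\ge1}u_j$ as distributions.

Let $\chi\in C_c^\infty(B_{3/4})$ equal $1$ in $B_{2/3}$. For $x\in B_{1/2}$ and $0\le i\le3$, put $\psi=(D^i\zeta_j)(x-\cdot)$. Then
\[
2^{j\sigma}D^iu_j(x)=\int\psi\,\chi L_\mu u+\int u\,L_\mu\big((1-\chi)\psi\big).
\]
The first integral is $O(2^{j(i-2\alpha)})$, because $\int\psi=0$ and $\chi L_\mu u\in C^{2\alpha}(\R^n)$. The second is $O(2^{-j})$, by \eqref{e:L1} and the rapid decay of $\zeta$. Interpolating between consecutive values of $i$ gives $\norm{u_j}_{C^{\sigma+\alpha}(B_{1/2})}\le C2^{-j\alpha}$, and we sum over $j$.
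\end{proof}

\section{Solutions are semiconcave}

In this section we show that the integrals in \eqref{e:main} converge absolutely at every point. The bound we find degenerates as $\sigma\to2$, but only its finiteness will be used.

Note first that if $E(x)<\infty$ and $Iu(x)\ge0$, then ellipticity gives $\lambda\int(\delta u)^-\mu\le\Lambda\int(\delta u)^+\mu$ at $x$. Therefore
\begin{equation}\label{e:plus}
E(x)\le\Big(1+\frac\Lambda\lambda\Big)\int_{\R^n}\delta u(x,y)^+\mu(y)\dd y .
\end{equation}

\begin{lemma}\label{l:semi}
Let $u$ be a bounded solution of \eqref{e:main} in an open set $\Omega$. Then $E$ is locally bounded in $\Omega$. In the pointwise sense, $Iu\ge0$ everywhere in $\Omega$ and $Iu=0$ almost everywhere in $\Omega$.
\end{lemma}

\begin{proof}
By scaling, we may assume $\Omega=B_3$ and $|u|\le1$, and prove the claims in $B_{1/2}$. For $\tau>0$ let
\[
d(x)=1-|x|^2,\qquad \Phi(p,q)=\tau+\frac{|p+q|^2}{\tau}+|p|^2+|q|^2,
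\]
so that $\Phi(p,q)\ge|p+q|+|p|^2+|q|^2$. We will bound, independently of $\tau$, the number
\[
t=\max_{x,p,q\in\overline B_1}\ d(x)^2\,\frac{u(x+p)+u(x+q)-2u(x)}{\Phi(p,q)} .
\]
We may assume $t>4$. A maximum point $(x,p,q)$ then has $d(x)>0$ and $\Phi(p,q)<1$, so it is interior. Move one of the points $x+p$, $x+q$, $x$ while the other two stay fixed. This shows that smooth functions touch $u$ from above at $x+p$ and $x+q$, and from below at $x$. By Lemma \ref{l:touch}, the function
\[
w=\frac{u(\cdot+p)+u(\cdot+q)-2u}{\Phi(p,q)}
\]
satisfies $\sup_aL_aw(x)\ge0$. Moreover $w\le td^{-2}$ in $B_1$, with equality at $x$.

Let $s=\theta d(x)$ with $0<\theta\le1/8$, and split $K_a=\eta_sK_a+J_a$. In $B_{2s}(x)$ we have $d\ge d(x)/4$, so $\delta w(x,y)\le Ct\,d(x)^{-4}|y|^2$ for $|y|<2s$. Hence
\[
\int\delta w(x,y)\,\eta_s(y)K_a(y)\dd y\le Ct\,d(x)^{-4}s^{2-\sigma}.
\]
For the other part, moving the differences from $u$ to $J_a$ and using \eqref{e:taylor} and \eqref{e:tail}, we get $|J_a*w|\le Cs^{-\sigma-2}$. Also $\int J_a\ge c(2-\sigma)s^{-\sigma}$. Thus
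\begin{align*}
\int\delta w(x,y)J_a(y)\dd y&=2(J_a*w)(x)-2w(x)\int J_a\\
&\le Cs^{-\sigma-2}-c(2-\sigma)\,t\,d(x)^{-2}s^{-\sigma}.
\end{align*}
We add the two parts, take the supremum in $a$ and multiply by $d(x)^2s^\sigma$, to obtain
\[
c(2-\sigma)\,t\le C\theta^2t+C\theta^{-2}.
\]
Choosing $\theta^2$ to be a small multiple of $2-\sigma$ gives $t\le C(2-\sigma)^{-2}$.

Now take $p=-q=y$ in the definition of $t$ and let $\tau\to0$. We find
\[
\delta u(x,y)\le C(2-\sigma)^{-2}\min(1,|y|^2)\qquad\text{for all }x\in B_{1/2},\ y\in\R^n,
\]
the case $|y|>1$ being trivial. So in $B_{1/2}$ the function $u$ is the sum of a concave function and a quadratic polynomial. A paraboloid touches it from above at every point and, by Alexandrov's theorem, from below at almost every point. Lemma \ref{l:touch} and \eqref{e:plus} finish the proof.
\end{proof}

\section{Truncations of $L_ku$ are subsolutions}

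From here until the proof of Theorem \ref{t:main}, the solution $u$ is normalized by
\begin{equation}\label{e:normal}
Iu=0\ \text{ in }B_3,\qquad |u|\le1\ \text{ in }\R^n .
\end{equation}
Let $\KK$ be the set of even kernels $k\in C^2(\R^n\setminus\{0\})$ such that $0\le k\le\mu$ and
\[
|D^2(k-\mu/2)(y)|\le\Lambda''|y|^{-n-\sigma-2}\qquad\text{for }|y|\ge1 .
\]
We choose the universal constant $\Lambda''$ so that $\KK$ contains $0$, $\mu$ and all the kernels
\begin{equation}\label{e:ka}
k_a=\frac{\Lambda\mu-K_a}{\Lambda-\lambda}.
\end{equation}
If $k\in\KK$, then $\mu-k\in\KK$, and $(1-\eta_\tau)k\in\KK$ for $\tau<1/2$. As in \eqref{e:tail}, we also have $\norm{(1-\eta)k}_{W^{2,1}}\le C$. For $k\in\KK$ and $s>0$ we define
\[
f_k=\eta\,L_ku,\qquad \omega(s)=\sup_{k\in\KK}\ \osc_{B_s}f_k ,
\]
where $f_k=0$ outside $B_2$. By Lemma \ref{l:semi},
\begin{equation}\label{e:finite}
\omega(s)\le2\sup_{B_2}E<\infty\qquad\text{for all }s>0 .
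\end{equation}

\begin{lemma}\label{l:sub}
If $k\in\KK$ vanishes near the origin, then $f_k$ is continuous and $\Mp f_k\ge-C_1$ in $B_{1/2}$ in the viscosity sense, with $C_1$ universal.
\end{lemma}

\begin{proof}
We may assume $m=\int k>0$. We have $L_ku=2k*u-2mu$ in $\R^n$, and $k*u$ is $C^2$, so $f_k$ is continuous. Suppose that a $C^2$ function $\varphi$ touches $f_k$ from above at $x\in B_{1/2}$. Then $(2k*u-\varphi)/(2m)$ touches $u$ from below at $x$, so $Iu(x)\le0$ by Lemma \ref{l:touch}. We apply $L_a$, at the point $x$, to the identity
\[
f_k=-2mu+2(\eta k)*u+2\big((1-\eta)k\big)*u-(1-\eta)L_ku .
\]
The second term contributes $2\big((\eta k)*L_au\big)(x)\ge0$. Here Lemma \ref{l:semi} gives the sign and justifies the use of Fubini's theorem. The third term contributes $2\big(u*L_a((1-\eta)k)\big)(x)$, which is bounded by \eqref{e:L1}. The fourth contributes
\[
-2\int\psi\,L_ku=-2\int u\,L_k\psi,\qquad\text{where }\psi=(1-\eta)K_a(\cdot-x).
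\]
This is also bounded by \eqref{e:L1}, because $\psi$ vanishes in $B_{1/2}(x)$ and so $\norm{\psi}_{W^{2,1}}\le C$. Altogether,
\[
\Mp f_k(x)\ge\sup_aL_af_k(x)\ge-2m\,Iu(x)-C_1\ge-C_1 .
\]
Replacing $f_k$ by $\varphi$ near $x$ can only increase the left side.
\end{proof}

\section{Subsolutions almost satisfy a mean value inequality}

The suprema of a bounded function over a sequence of shrinking balls cannot drop much at many steps. At a step where the drop is small, the weak Harnack inequality forces a subsolution to be close to its supremum on average. We do not know which steps these are, so we average over all of them. Put $\gamma=\sigma_0/2$.

\begin{lemma}\label{l:mean}
For every $\eps>0$ there are $r\in(0,1)$ and a probability density $\nu\in C_c^\infty(B_1)$, depending only on $\eps,n,\lambda,\Lambda,\sigma_0$, with the following property. Let $f$ be bounded and continuous in $\R^n$, with
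\[
\Mp f\ge-1\ \text{ in }B_{1/2},\qquad \osc_{B_R}f\le R^\gamma\ \text{ for all }R\ge1 .
\]
Then
\[
\sup_{B_r}f\le\int f\nu+\eps .
\]
\end{lemma}

\begin{proof}
Let $0<\rho\le1/10$ and $m_j=\sup_{B_{\rho^j}}f$. Fix $j\ge0$ and consider
\[
v=(m_j-f)^+=m_j-f+(f-m_j)^+ .
\]
The last term vanishes in $B_{\rho^j}$ and is at most $(1+|x|)^\gamma$ everywhere. Hence
\[
\Mm v\le1+2\Lambda\int_{|y|\ge\rho^j/2}(2+|y|)^\gamma\mu(y)\dd y\le C\rho^{-j\sigma}\qquad\text{in }B_{\rho^j/2}.
\]
Put $s=\rho^{j+1}$ and choose $x_0\in\overline B_s$ with $f(x_0)=m_{j+1}$. Since $B_s\subset B_{2s}(x_0)$ and $B_{4s}(x_0)\subset B_{\rho^j/2}$, Theorem \ref{t:wh} gives
\[
|\{v>t\}\cap B_s|\le Cs^n(m_j-m_{j+1}+\rho^{\sigma_0})^\beta\,t^{-\beta}.
\]
We integrate this over $0<t<1$, noting that $v\le1$ in $B_s$. If $\nu_j\le Cs^{-n}$ is a standard mollifier supported in $B_s$, we obtain
\[
m_j-\int f\nu_j=\int v\,\nu_j\le C(m_j-m_{j+1}+\rho^{\sigma_0})^\beta .
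\]
Now average over $j=0,\dots,N-1$, and let $\nu=\frac1N\sum_j\nu_j$. Since $m_N\le m_j$ and $m_0-m_N\le1$, Jensen's inequality yields
\[
m_N-\int f\nu\le C\Big(\frac1N+\rho^{\sigma_0}\Big)^\beta .
\]
The right side is at most $\eps$ for $N$ large and $\rho$ small. Take $r=\rho^N$.
\end{proof}

Because $\nu$ does not depend on $f$, the conclusion passes to bounded pointwise limits. This removes the truncation in Lemma \ref{l:sub}.

\begin{cor}\label{c:mean}
Let $\eps$, $r$, $\nu$ be as in Lemma \ref{l:mean}. Suppose that $0<s\le1$, $H\ge C_1s^\sigma$, and $\omega(Rs)\le HR^\gamma$ for all $R\ge1$. Then
\begin{equation}\label{e:mean}
L_ku(x)\le\int L_ku(s\xi)\,\nu(\xi)\dd\xi+\eps H\qquad\text{for all }x\in B_{rs},\ k\in\KK .
\end{equation}
\end{cor}

\begin{proof}
If $k$ vanishes near the origin, Lemma \ref{l:sub} allows us to apply Lemma \ref{l:mean} to $f_k(s\,\cdot)/H$. For general $k$, use this case for $(1-\eta_\tau)k$ and let $\tau\to0$. The functions $L_{(1-\eta_\tau)k}u$ converge to $L_ku$ at every point of $B_1$, and they are dominated there by the bounded function $E$.
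\end{proof}

\section{The integrals are bounded uniformly in $\sigma$}

Our first use of \eqref{e:mean} makes the bound of Lemma \ref{l:semi} universal.

\begin{lemma}\label{l:bound}
We have $E\le C$ in $B_2$.
\end{lemma}

\begin{proof}
By \eqref{e:finite}, Corollary \ref{c:mean} applies with $s=1$ and $H=C_1+2\sup_{B_2}E$. Every even $k\in C_c^2(B_1\setminus\{0\})$ with $0\le k\le\mu$ belongs to $\KK$. For such $k$, \eqref{e:mean} and \eqref{e:L1} give
\[
L_ku(0)\le\int u\,L_k\nu+\eps H\le C_\eps+2\eps\sup_{B_2}E ,
\]
where $C_\eps$ depends only on $\eps$ and universal constants. The supremum of the left side over these $k$ is $\int_{B_1}\delta u(0,y)^+\mu(y)\dd y$. The same integral over $\R^n\setminus B_1$ is at most $C$. Using \eqref{e:plus} and fixing $\eps$ small, we get
\begin{equation}\label{e:absorb}
E(0)\le C+\frac18\sup_{B_2}E
\end{equation}
for every solution normalized by \eqref{e:normal}.

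The last term is absorbed in the usual way. Let $d(x)=5/2-|x|$ and $S=\sup_{B_{5/2}}d^\sigma E$, which is finite by Lemma \ref{l:semi}. Given $x\in B_{5/2}$, apply \eqref{e:absorb} to $u(x+s\,\cdot)$ with $s=d(x)/4$. Since $d\ge d(x)/2$ in $B_{2s}(x)$,
\[
d(x)^\sigma E(x)\le4^\sigma C+\frac18\,d(x)^\sigma\sup_{B_{2s}(x)}E\le16C+\frac S2 .
\]
Thus $S\le32C$.
\end{proof}

\section{The last step for second order equations}

The remaining step is easiest to see for a smooth solution of $\inf_a\tr(A_aD^2u)=0$, where there are no tails. This section is only an illustration and is not used in the proof.

Let $\kappa=\lambda/\Lambda$. For symmetric matrices $0\le Q\le\mathrm{Id}$, the functions $f_Q=\tr(QD^2u)$ are subsolutions. Let $W(s)$ be the largest of their oscillations in $B_s$. With $Q_a=(\Lambda\,\mathrm{Id}-A_a)/(\Lambda-\lambda)$, the equation reads $\Delta u=(1-\kappa)\sup_af_{Q_a}$, so $\osc_{B_1}\Delta u\le(1-\kappa)W(1)$. For $x,z\in B_r$, the mean value inequality for $f_Q$ and for $f_{\mathrm{Id}-Q}$ gives
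\[
f_Q(x)-f_Q(z)=f_Q(x)+f_{\mathrm{Id}-Q}(z)-\Delta u(z)\le\int\nu\,\Delta u-\Delta u(z)+2\eps W(1).
\]
Hence $W(r)\le(1-\kappa+2\eps)W(1)$, which is a contraction when $\eps<\kappa/2$.

\section{Each $L_ku$ is H\"older continuous}

We return to a solution of \eqref{e:normal} and repeat this computation.

\begin{lemma}\label{l:holder}
There are $\alpha_0\in(0,\gamma]$, depending only on $n,\lambda,\Lambda,\sigma_0$, and a universal constant $A$ such that $\omega(s)\le As^{\alpha_0}$ for all $s>0$.
\end{lemma}

\begin{proof}
Let $\kappa=\lambda/\Lambda$. By \eqref{e:ka},
\[
\Lambda^{-1}Iu=L_\mu u-(1-\kappa)\sup_aL_{k_a}u .
\]
By Lemma \ref{l:semi}, this function is nonnegative everywhere in $B_1$ and vanishes almost everywhere. So for $s\le1$,
\begin{equation}\label{e:gain}
L_\mu u(\xi)-L_\mu u(z)\le(1-\kappa)\,\omega(s)\qquad\text{for a.e. }\xi\in B_s\text{ and all }z\in B_s .
\end{equation}

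Take $r$ and $\nu$ from Lemma \ref{l:mean} with $\eps=\kappa/4$, and choose $\alpha_0\in(0,\gamma]$ with $r^{\alpha_0}\ge1-\kappa/2$. By \eqref{e:finite} and Lemma \ref{l:bound}, there is a universal $A\ge C_1$ such that $\omega(s)\le As^{\alpha_0}$ for all $s\ge r$.

Suppose that this bound holds for all $s\ge r^j$, where $j\ge1$, and let $r^j\le s\le1$. Then Corollary \ref{c:mean} applies with $H=As^{\alpha_0}$. Given $k\in\KK$ and $x,z\in B_{rs}$, we use \eqref{e:mean} for $k$ at $x$ and for $\mu-k$ at $z$, and then \eqref{e:gain}:
\begin{align*}
L_ku(x)-L_ku(z)&=L_ku(x)+L_{\mu-k}u(z)-L_\mu u(z)\\
&\le\int\big(L_\mu u(s\xi)-L_\mu u(z)\big)\nu(\xi)\dd\xi+2\eps As^{\alpha_0}\\
&\le(1-\kappa/2)As^{\alpha_0}\le A(rs)^{\alpha_0}.
\end{align*}
So the bound holds for all $s\ge r^{j+1}$, and the lemma follows by induction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}}]
We may assume $|u|\le1$. For each $x_0\in B_{3/4}$, the function $u(x_0+\cdot/12)$ satisfies \eqref{e:normal} with rescaled kernels. Since $\mu\in\KK$, Lemmas \ref{l:bound} and \ref{l:holder} give
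\[
\norm{L_\mu u}_{C^{\alpha_0}(B_{3/4})}\le C .
\]
As $E$ is locally bounded, Fubini's theorem shows that this pointwise $L_\mu u$ agrees in $B_1$ with the distributional one. Lemma \ref{l:linear} now proves the theorem with $\alpha=\alpha_0/2$.
\end{proof}

\begin{remark}
Since $L_a=\Lambda L_\mu-(\Lambda-\lambda)L_{k_a}$, Lemma \ref{l:holder} also shows that the functions $L_au$ are locally H\"older continuous in $B_1$, uniformly in $a$. In particular $Iu$ is continuous, and \eqref{e:main} holds at every point of $B_1$ with absolutely convergent integrals.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CS1} L. Caffarelli and L. Silvestre, Regularity theory for fully nonlinear integro-differential equations, \emph{Comm. Pure Appl. Math.} 62 (2009), 597--638.

\bibitem{CS4} L. Caffarelli and L. Silvestre, On the Evans--Krylov theorem, \emph{Proc. Amer. Math. Soc.} 138 (2010), 263--265.

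\bibitem{CS2} L. Caffarelli and L. Silvestre, Regularity results for nonlocal equations by approximation, \emph{Arch. Ration. Mech. Anal.} 200 (2011), 59--88.

\bibitem{CS3} L. Caffarelli and L. Silvestre, The Evans--Krylov theorem for nonlocal fully nonlinear equations, \emph{Ann. of Math.} 174 (2011), 1163--1187; arXiv:0905.1339.

\bibitem{CY} L. Caffarelli and Y. Yuan, A priori estimates for solutions of fully nonlinear equations with convex level set, \emph{Indiana Univ. Math. J.} 49 (2000), 681--695.

\bibitem{CRT} A. Ciomaga, A. Rodriguez-Paredes and E. Topp, $C^{\sigma+\alpha}$ regularity for fractional Hamilton--Jacobi equations, and rates of convergence in periodic homogenization, arXiv:2610.16211.

\bibitem{C} H. O. Cordes, \"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen, \emph{Math. Ann.} 131 (1956), 278--312.

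\bibitem{E} L. C. Evans, Classical solutions of fully nonlinear, convex, second-order elliptic equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 333--363.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Birkh\"auser, 2024; arXiv:2411.12455.

\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem{K} N. V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982), 487--523.

\bibitem{L} P. Li, Large time behavior of the heat equation on complete manifolds with non-negative Ricci curvature, \emph{Ann. of Math.} 124 (1986), 1--21.

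\bibitem{RTW} X. Ros-Oton, C. Torres-Latorre and M. Weidner, Semiconvexity estimates for nonlinear integro-differential equations, arXiv:2306.16751.

\bibitem{S} J. Serra, $C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 3571--3601; arXiv:1405.0930.

\end{thebibliography}
\end{document}
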